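\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spontaneous stochasticity of Arnold's cats\\ with weak nonlinear coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Eulerian spontaneous stochasticity in a nonlinear multi-scale system: Arnold's cat maps on a self-similar lattice, coupled by a generic trigonometric polynomial. The class contains the cosine coupling that Mailybaev and Raibekas simulated and left open. For every sufficiently small nonzero coupling and almost every initial condition, regularized solutions converge to a Markov process that does not depend on the noise. Each variable is deterministic for two turn-over times and has a non-atomic law afterwards. The noise at the cutoff scale $N$ may be singular, time-dependent, and as small as $\exp(-\theta^N)$ with $\theta<2$; the value $2$ is sharp. For the cosine coupling of arbitrary strength, we prove that randomness survives the inviscid limit.
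\end{abstract}

\section{Introduction}

The equations of an ideal fluid are invariant under joint rescalings of space and time, and small eddies in turbulence evolve faster than large ones~\cite{Frisch}. Lorenz~\cite{Lorenz} argued that an error can cross such a hierarchy in finite time, however small the scale where it starts. The modern form of this idea is \textit{Eulerian spontaneous stochasticity} (ESS). When viscosity and small-scale noise are removed together, solutions should converge in law to a non-trivial measure on solutions of the deterministic ideal equations, and this measure should not depend on the noise; see the review~\cite{EG}.

Few examples have been proved. Mailybaev and Raibekas~\cite{MR} established ESS for linearly coupled cat maps on a self-similar lattice, with an absolutely continuous perturbation at the cutoff scale. They then developed a renormalization-group description and solved a model with linear expanding phases~\cite{MR2}. Mailybaev and Moriconi~\cite{MM} extended the cat result to time-dependent noise, and a long-time renormalization of the same model, due to Peng, is described in~\cite{EG}. In another direction, Ruffenach, Simonnet and Valade~\cite{RSV} obtained ESS for a passive scalar by sampling the diffusivity. The lattice proofs rest on linearity: the solution is an explicit function of the noise, and the limit is a uniform measure. For smooth nonlinear couplings the evidence has, to our knowledge, been numerical~\cite{MR,M}. In particular, \cite{MR} ends with simulations of a cosine coupling and asks how existence and universality can be analysed in such models.

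In this paper we answer that question for weak coupling and almost every initial condition. The models we treat are not perturbations of the linear one. Their coupling is homotopic to a constant and \textit{contracts} differences passed from one scale to the next, so randomness has to be recreated at every scale. We prove that the inviscid limit nevertheless exists, is universal and Markov, and is random at every node beyond two turn-over times. The admissible noise is also much more general than in~\cite{MR}.

The proof compares two solutions that share their initial data. Deducing almost sure statements from such a two-point motion is a known device for random flows~\cite{DKK,BCG}; here the scale plays the role of time. We show that the pair forgets its origin by an asymptotic coupling, in the spirit of~\cite{HMS}, with the stable direction of the cat map as a control. The nondegeneracy we need comes from methods of Zygmund~\cite{Z} and Nazarov~\cite{N} for lacunary series.

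Section~\ref{s2} defines the model and Section~\ref{s3} its regularization. Section~\ref{s4} states the main theorem, which is proved in Section~\ref{s5}. Section~\ref{s6} treats very small noise and strong coupling. Section~\ref{s7} discusses what remains open.

\section{Model}\label{s2}

Following~\cite{MR}, we place variables $u_n(t)\in\T^2=\R^2/\Z^2$ on the lattice
\[
\mathcal L=\{(n,t):\ n\in\Z^+,\ t\in\tau_n\Z^+\},\qquad \tau_n=2^{-n},\qquad \Z^+=\{0,1,2,\dots\}.
\]
We study the initial value problem
\begin{equation}\label{model}
u_n(t+\tau_n)=Au_n(t)+\eps g\big(u_{n+1}(t)\big)\ \bmod 1,\qquad u_n(0)=a_n,\qquad
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},
\end{equation}
where $\eps>0$ and $g:\T^2\to\R^2$. In the local time $U_n(k)=u_n(k\tau_n)$, all scales obey the same equation
\begin{equation}\label{local}
U_n(k+1)=AU_n(k)+\eps g\big(U_{n+1}(2k)\big).
\end{equation}

Let $e_+$ and $e_-$ be orthonormal eigenvectors of $A$ with eigenvalues $\alpha=(3+\sqrt5)/2$ and $\alpha^{-1}$. We assume that $g$ is a trigonometric polynomial with spectrum in $\Gamma=\{-K,\dots,K\}^2$, $K\ge1$, and that its unstable component $G=e_+\cdot g$ satisfies
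\begin{equation}\label{H}
\widehat G(l_1)\ne0,\qquad \widehat G(l_2)\ne0,\qquad l_1=(K,0),\quad l_2=(0,K).
\end{equation}
This condition is open and dense for each $K$. It holds with $K=1$ for the cosine coupling of~\cite[Section 7]{MR}, which on the unit torus reads
\begin{equation}\label{cos}
g(x,y)=(\cos2\pi x,\ \cos2\pi y).
\end{equation}

We write $|v|_\T$ for the distance from $v$ to $\Z^2$, $m$ for the uniform measure on $\T^2$, and $\mathbf m$ for the product of these measures on initial conditions $a=(a_n)$. ``Almost every $a$'' refers to $\mathbf m$. Weak coupling leaves the beginning of the evolution predictable:

\begin{proposition}\label{p1}
If $\eps\,\mathrm{Lip}(g)<1$, all solutions of \eqref{model} coincide at the nodes with $t\le2\tau_n$.
\end{proposition}

\begin{proof}
The values $U_n(0)$ and $U_n(1)$ are functions of $a$, and
$U_n(2)=A^2a_n+\eps Ag(a_{n+1})+\eps g(U_{n+1}(2))$. For two solutions, the number $d=\sup_n|U_n(2)-U_n'(2)|_\T$ therefore satisfies $d\le\eps\,\mathrm{Lip}(g)\,d$.
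\end{proof}

\section{Regularized solutions}\label{s3}

Given a cutoff $N$, we set $u_n\equiv0$ for $n>N$, keep \eqref{model} for $n<N$, and prescribe
\begin{equation}\label{reg}
U_N(k)=A^ka_N+\eta_N(k),\qquad k\in\Z^+.
\end{equation}
Here $\eta_N$ is a random sequence in $\T^2$ whose law does not depend on $a$. The scales $N-1,\dots,0$ are then determined in turn. We denote the law of the resulting solution by $\mu_a^{(N)}$. It is a measure on the compact space $(\T^2)^{\mathcal L}$ with the product topology.

We call the noise $(\eta_N)$ \textit{admissible} if there are an even $k_0$ and constants $C'$ and $1\le\theta<2$ such that
\begin{equation}\label{adm}
\sup_{v\in\T^2}\ \E\log\frac1{|\eta_N(k_0)-v|_\T}\le C'\theta^N\qquad\text{for all }N.
\end{equation}
The two basic examples are
\begin{equation}\label{ex}
\eta_N(k)=A^k\xi\qquad\text{and}\qquad \eta_N(k)=\sum_{j<k}A^{k-1-j}\xi_j .
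\end{equation}
The first is the single initial perturbation used in~\cite{MR}. The second adds an independent copy $\xi_j$ of $\xi$ at each time step, as in~\cite{MM}. Both are admissible, with $k_0=0$ and $k_0=2$ respectively, if $\xi=\nu_N\xi_*$, where $\exp(-\theta^N)\le\nu_N\le1$ and $\xi_*\in\R^2$ is a bounded random vector with $\sup_v\PP(|\xi_*-v|\le s)=O(s^\gamma)$ for some $\gamma>0$. The noise may thus live on a curve or a Cantor set. A deterministic term, such as a constant forcing $\eps g(0)$ from the truncated scales, can be added to $\eta_N$ freely.

\section{Spontaneously stochastic solution}\label{s4}

Let $\mathbf u(t)=(u_0(t),u_1(t),\dots)$ denote the state at an integer time. Our main result is

\begin{theorem}\label{main}
Let $g$ satisfy \eqref{H}. There is $\eps_0>0$ such that, for each $0<\eps<\eps_0$, there is a measurable family of probability measures $\mu_a$ with the following properties.
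\begin{itemize}
\item[(i)] For every admissible noise, $\mu_a^{(N)}\to\mu_a$ weakly for almost every $a$. For each Lipschitz function $\varphi$ of finitely many variables,
\[
\int\Big|\int\varphi\,d\mu_a^{(N)}-\int\varphi\,d\mu_a\Big|^2d\mathbf m(a)=O(N^{-2}).
\]
For the noise $\eta_N(k)=A^k\xi$, almost every $a$ has the property that $\mu_a^{(N)}\to\mu_a$ for all absolutely continuous laws of $\xi$.
\item[(ii)] For almost every $a$, the measure $\mu_a$ is supported on solutions of \eqref{model}. The variable $u_n(t)$ is deterministic if $t\le2\tau_n$, and its law has no atoms if $t>2\tau_n$.
\item[(iii)] For almost every $a$ and every integer $t$, the conditional law under $\mu_a$ of the evolution after time $t$, given the past, is $\mu_{\mathbf u(t)}$. Thus $\mathbf u(t)$ is a Markov chain. The measure $\mathbf m$ is stationary for it.
\end{itemize}
\end{theorem}

At $\eps=0$ the solution is unique, so the theorem says that an arbitrarily weak coupling produces ESS. Unlike in the linear model, the limit does not make successive values of $u_0$ independent, since $u_0(t+1)-Au_0(t)=O(\eps)$.

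The mechanism can be described informally. An error $\delta$ at scale $n+1$ reaches order one at the local time $k$ with $\alpha^k\delta\approx1$. At scale $n$ this is only the local time $k/2$. The resulting kick of size $\eps$ then acts like an initial error $\eps\alpha^{-k/2}\approx\eps\sqrt\delta$. Iterating $\delta\mapsto\eps\sqrt\delta$ brings any nonzero error to the size $\eps^2$.

\section{Proof of Theorem~\ref{main}}\label{s5}

Constants $C,c>0$ depend only on $g$, unless a further parameter is indicated. Constants $C',c'$ may also depend on $\eps$, the noise and the observable. We take $\eps$ sufficiently small and put
\[
L=\log(1/\eps),\qquad \chi(s)=\exp(2\pi\mathrm is),\qquad \log_+=\max(\log,0).
\]

\subsection{Two replicas as a Markov chain in scale}

For a bounded sequence $q(j)\in\R^2$, define
\begin{gather*}
Sq=\sum_{j\ge0}\alpha^{-1-j}\,e_+\cdot q(j),\\
Hq(k)=\sum_{j<k}\alpha^{j+1-k}\big(e_-\cdot q(j)\big)e_--\sum_{j\ge k}\alpha^{k-1-j}\big(e_+\cdot q(j)\big)e_+ .
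\end{gather*}
Then
\begin{equation}\label{green}
\sum_{j<k}A^{k-1-j}q(j)=\alpha^k(Sq)\,e_++Hq(k),\qquad |Hq(k)|\le\alpha\sum_j\alpha^{-|k-j|}|q(j)|.
\end{equation}

Let $a$ be distributed according to $\mathbf m$. Take two regularized solutions $U,U'$, called \textit{replicas}, with this same $a$, independent noises, and cutoffs $N\le N'$. At each scale $n\le N$ we shall write
\begin{equation}\label{rep}
U_n(k)=A^ky+h(k),\qquad U_n'(k)=U_n(k)+w(k),
\end{equation}
where $y$ is uniform on $\T^2$ and independent of the \textit{state} $x=(h,w)$, a pair of sequences in $\R^2$. At $n=N$ we take $y=a_N$, $h=\eta_N$ and $w=\eta'-\eta_N$. Here $\eta'(k)=U_N'(k)-A^ka_N$ is independent of $\eta_N$ and of $a_0,\dots,a_N$.

To pass from $n$ to $n-1$, put
\[
r(j)=\eps g\big(A^{2j}y+h(2j)\big),\qquad q(j)=\eps g\big(A^{2j}y+h(2j)+w(2j)\big)-r(j).
\]
By \eqref{local} and \eqref{green}, the representation \eqref{rep} holds at scale $n-1$ with
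\begin{equation}\label{step}
h^+=Hr,\qquad w^+(k)=\alpha^k\delta^+e_++b^+(k),\qquad \delta^+=Sq,\qquad b^+=Hq,
\end{equation}
and $y^+=a_{n-1}+(Sr)e_+$. The point $y^+$ is uniform and independent of everything before it, because $a_{n-1}$ is. Hence the states form a Markov chain driven by independent uniform points $y$, and its transition rule does not involve the noise.

After one step, every state has the form $w(k)=\alpha^k\delta e_++b(k)$ with $h,b=O(\eps)$ uniformly in $k$. The quantity $\rho=\sup_k\alpha^{-k}|w(k)|$ obeys
\begin{equation}\label{rho}
\rho^+\le\sum_j\alpha^{-1-j}|q(j)|\le C\eps\sum_j\alpha^{-j}\min(1,\rho\alpha^{2j})\le C\eps\min(1,\sqrt\rho).
\end{equation}
Consequently, for a suitable $C_1\ge1$, after a number of steps depending only on $\eps$ the state satisfies
\begin{equation}\label{X}
|h(k)|\le C_1\eps,\qquad |b(k)|\le C_1\eps,\qquad |w(k)|\le C_1\eps^2\alpha^k,
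\end{equation}
and these bounds are preserved by \eqref{step}. Let $\X$ be the set of states that satisfy \eqref{X} and have $\delta\ne0$. We put $X=\log(1/|\delta|)$.

As a function of $y$, the new value $\delta^+$ is the lacunary series
\[
\Delta(y)=\eps\sum_{j\ge0}\alpha^{-1-j}\Big[G\big(A^{2j}y+h(2j)+w(2j)\big)-G\big(A^{2j}y+h(2j)\big)\Big].
\]
Its $j$th term has spectrum in $A^{2j}\Gamma$. For $i\ne0$, both columns of $A^{2i}$ contain an entry of modulus at least $3$. So, for $l\in\{l_1,l_2\}$, the frequency $A^{2j}l$ occurs in the $j$th term only, and
\begin{equation}\label{coef}
|\widehat\Delta(A^{2j}l)|=\eps\alpha^{-1-j}|\widehat G(l)|\,\big|\chi(l\cdot w(2j))-1\big|.
\end{equation}
Since $b=O(\eps)$ and $l_1\cdot e_+\ne0$, there are constants $C_2,c_2$ such that
\begin{equation}\label{coef2}
|\widehat\Delta(A^{2j}l_1)|\ge c\,\eps\alpha^j|\delta|\qquad\text{whenever}\qquad C_2\eps\le\alpha^{2j}|\delta|\le c_2 .
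\end{equation}
The next lemma, proved in Section~\ref{s54}, turns such bounds into bounds on the function itself.

\begin{lemma}\label{small}
Let $F(y)=\sum_{j\ge0}F_j(A^{2j}y)$, where the $F_j$ are real trigonometric polynomials with spectrum in $\Gamma$ and $\sup|F_j|\le B\alpha^{-j}$. Suppose that $|\widehat F(l)|\ge\gamma$ for some $l\ne0$, with $0<\gamma\le B$. Then, for all $\kappa>0$ and $p\ge1$,
\[
\big\|\log_+(\gamma/|F|)\big\|_{L^p(m)}\le\kappa\log(B/\gamma)+C(\kappa,p,K).
\]
\end{lemma}

The largest $j$ allowed in \eqref{coef2} gives $\Delta$ a coefficient of modulus at least $c\eps|\delta|^{1/2}$. Thus, from the first step on, $\delta\ne0$ implies $\delta^+\neq0$ almost surely, and
\begin{equation}\label{drift}
X^+\le L+\tfrac12X+C+Y_1,\qquad \|Y_1\|_{L^p(m)}\le\kappa X+C(\kappa,p).
\end{equation}
The theorem rests on the following loss of memory, proved in Section~\ref{s53}.

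\begin{lemma}\label{mix}
Let two copies of the chain start at scale $n$ from random states in $\X$ with $\E X\le C'$. Then, for any fixed Lipschitz function $\varphi$ of finitely many variables, the two values of $\E[\varphi(U)\varphi(U')]$ differ by $O(n^{-2})$.
\end{lemma}

\subsection{Deduction of the theorem}\label{s52}

\textit{Convergence.} Use \eqref{coef} at the scale $N$ with $2j=k_0$. One of the two coefficients is at least $c'\,\mathrm{dist}(w(k_0),K^{-1}\Z^2)$. The set $K^{-1}\Z^2$ has $K^2$ points modulo $\Z^2$, and $\eta'$ is independent of $\eta_N$. So \eqref{adm} and Lemma~\ref{small} give $\E X\le C'\theta^N$ at scale $N-1$. Choose $\kappa$ in \eqref{drift} with $\theta(\frac12+\kappa)<1$; this does not affect $\eps_0$. Then $\E X\le C'\theta^N(\frac12+\kappa)^{N-n}+C'$ at scale $n$. Hence, for large $N$,
\begin{equation}\label{tight}
x\in\X\ \text{ almost surely and }\ \E X\le C'\qquad\text{at all scales }n\le c'N.
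\end{equation}

Let $\Phi_N(a)=\int\varphi\,d\mu_a^{(N)}$. Define $\Phi'_{N'}$ in the same way for a second admissible noise, possibly of the same law, and $N'\ge N$. Each of the integrals
\[
\int\Phi_N^2\,d\mathbf m,\qquad \int\Phi_N\Phi'_{N'}\,d\mathbf m,\qquad \int(\Phi'_{N'})^2\,d\mathbf m
\]
equals $\E[\varphi(U)\varphi(U')]$ for a pair of replicas. By \eqref{tight} and Lemma~\ref{mix}, applied at the scale $\lfloor c'N\rfloor$, they differ by $O(N^{-2})$. Therefore
\[
\|\Phi_N-\Phi'_{N'}\|^2_{L^2(\mathbf m)}=O(N^{-2})\qquad\text{uniformly in }N'\ge N.
\]
So $\Phi_N$ converges in $L^2$, at this rate, to a limit $\Phi$ that is independent of the noise. The errors are summable, so the convergence also holds almost everywhere. A countable dense family of functions $\varphi$ now yields the measures $\mu_a$.

For $\eta_N(k)=A^k\xi$, bounded densities are admissible. Changing the density changes $\mu_a^{(N)}$ in total variation by at most the $L^1$ distance between the densities. Approximation by a countable family of bounded densities completes the proof of (i).

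\medskip\noindent
\textit{Randomness.} Each relation in \eqref{model} is a closed condition that holds for large $N$, so $\mu_a$ is supported on solutions. Proposition~\ref{p1} covers $t\le2\tau_n$. For later times, let $\pi=\int\mu_a\otimes\mu_a\,d\mathbf m$ be the limiting law of two replicas. Under $\pi$, as before the limit, $a_n$ is uniform and independent of all scales beyond $n$. Put
\[
j_n=\min\big\{j:\ K\big(U'_n(2j)-U_n(2j)\big)\ne0\text{ in }\T^2\big\}.
\]
If $X\le s$, the largest $j$ in \eqref{coef2} satisfies $j\le Cs$ and $\mathrm{dist}(l_1\cdot w(2j),\Z)\ge c$. The existence of such a $j$ is a closed condition, so \eqref{tight} gives
\begin{equation}\label{jn}
\lim_{J\to\infty}\ \sup_n\ \pi(j_n>J)=0 .
\end{equation}

Condition on the scales beyond $n+1$. They determine $U'_{n+1}-U_{n+1}$, and hence $j_{n+1}$. The difference $U_n'(k)-U_n(k)$ has a lift to $\R^2$ with $e_+$-component
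\[
\eps\sum_{j<k}\alpha^{k-1-j}\big[G(U'_{n+1}(2j))-G(U_{n+1}(2j))\big].
\]
This is a trigonometric polynomial in $a_{n+1}$. By the computation behind \eqref{coef}, it is non-constant if $j_{n+1}<k$. It then avoids the countable set $e_+\cdot K^{-1}\Z^2$ almost surely. Thus, almost surely,
\begin{equation}\label{prop}
j_{n+1}<k\quad\Longrightarrow\quad K\big(U'_n(k)-U_n(k)\big)\ne0 .
\end{equation}
In particular, $j_{n+1}\le2J-1$ implies $j_n\le J$. By iteration, $j_{n+i}\le2^i+1$ implies $j_n\le2$, and \eqref{jn} shows that $j_n\le2$ almost surely for all $n$. Now \eqref{prop} gives $\pi(U_n(k)=U_n'(k))=0$ for $k\ge3$. This is the absence of atoms in (ii).

\medskip\noindent
\textit{Markov property.} By (i) we may use the second noise in \eqref{ex} with uniform $\xi_j$. Let $a$ be distributed according to $\mathbf m$, and let $t$ be an integer. Each $u_n(t)$, $n\le N$, equals $A^{t/\tau_n}a_n$ plus a function of the smaller scales and the noise. So $(u_0(t),\dots,u_N(t))$ is uniformly distributed. Let $\psi$ be a continuous function of finitely many variables at times up to $t$, and let $\varphi_t$ be $\varphi$ shifted in time by $t$. The future noise is independent of the past, so for the regularized system
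\[
\E[\psi\,\varphi_t]=\E\big[\psi\,\Phi_N(\mathbf u(t))\big].
\]
We have $\Phi_N\to\Phi$ in $L^2(\mathbf m)$, and $\Phi$ can be approximated in $L^2(\mathbf m)$ by continuous functions of finitely many variables. Since the law of $\mathbf u(t)$ is uniform, both replacements cost an error that is small uniformly in large $N$. The identity therefore passes to the limit $\int\mu_a\,d\mathbf m$, with $\Phi$ in place of $\Phi_N$, and there $\mathbf u(t)$ has law $\mathbf m$. The past includes $a$, so disintegration gives (iii). \qed

\subsection{Proof of Lemma~\ref{mix}}\label{s53}

We couple two copies $x,\tilde x\in\X$ of the chain; each copy is itself a pair of replicas. At every step, each of the driving points $y,\tilde y$ will be uniform given the joint past. Any difference between $\delta$ and $\tilde\delta$ is amplified by $\alpha^k$, so these two numbers must be matched \textit{exactly} at each step. We achieve this by taking $\tilde y=y+\sigma e_-$.

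\medskip\noindent
\textit{Step 1: moment bounds.} Let $D=\partial_{e_-}\Delta$. By \eqref{X},
\begin{equation}\label{Dup}
|D|\le C\eps^3\le1,\qquad |\partial_{e_-}D|\le1 .
\end{equation}
Differentiation multiplies the coefficient in \eqref{coef2} by a factor of order $\alpha^{-2j}$. The \textit{smallest} allowed $j$ has $\alpha^{2j}\le C\eps/|\delta|$, so $D$ has a coefficient of modulus at least $c\eps^{1/2}|\delta|^{3/2}$. Put
\[
V=\max(X-2L,0),\qquad Y=\log(1/|D(y)|).
\]
Lemma~\ref{small} and \eqref{drift}, with $p=12$ and $\kappa=10^{-4}$, give
\begin{equation}\label{VY}
\|V^+\|_{L^{12}(m)}\le0.6\,V+L/1000,\qquad \|Y\|_{L^{12}(m)}\le3.51\,L+1.6\,V .
\end{equation}
We call a state \textit{good} if $V\le L/50$, that is, if $|\delta|\ge\eps^{2.02}$.

Start the chain from a good state, and index its steps by $i\ge0$. By \eqref{VY}, $V_i$ and $Y_i$ are bounded in $L^{12}$ uniformly in $i$. Moreover, $Y_i+4V_{i+1}-4V_i$ has conditional mean at most $3.52L$. After subtracting these means we get a martingale whose $L^{12}$ norm after $i+1$ steps is at most $C'\sqrt{i+1}$, by Burkholder's inequality. Since $4V_0\le0.08L$, Markov's inequality yields
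\begin{equation}\label{sumY}
\PP\Big(\sum_{j=0}^iY_j>3.6L(i+1)+R\Big)\le C'(R+i)^{-6},\qquad R\ge1 .
\end{equation}

\medskip\noindent
\textit{Step 2: comparison of two states.} Suppose $\delta=\tilde\delta$. With the weight $\omega(k)=\max(\alpha^{-k},\eps^2)$, define
\[
Z=\sup_k\frac{|\tilde h(k)-h(k)|}{\omega(k)}+\eps^{-2}\sup_k|\tilde b(k)-b(k)| .
\]
Always $Z\le C/\eps$. Let $\tilde y=y+\sigma e_-$. The arguments of $g$ in $\tilde r(j)$ and $r(j)$ differ by
\[
\zeta_j=\alpha^{-2j}\sigma e_-+\tilde h(2j)-h(2j),\qquad |\zeta_j|\le(Z+|\sigma|)\,\omega(2j).
\]
The function $v\mapsto g(v+w)-g(v)$ has Lipschitz constant at most $C\min(1,|w|)$. Hence
\begin{equation}\label{dq}
\begin{split}
|\tilde r(j)-r(j)|&\le C\eps|\zeta_j|,\\
|\tilde q(j)-q(j)|&\le C\eps\Big(|\tilde w(2j)-w(2j)|+\min(1,|w(2j)|)\,|\zeta_j|\Big).
\end{split}
\end{equation}
By \eqref{X}, $\min(1,|w(k)|)\,\omega(k)\le C_1\eps^2$. Also $\tilde w-w=\tilde b-b$. So the second line is at most $C\eps^3(Z+|\sigma|)$. Using \eqref{green} and $\sum_j\alpha^{-|k-j|}\omega(2j)\le C\omega(k)$, we obtain
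\begin{equation}\label{Zplus}
Z^+\le C\eps(Z+|\sigma|)\qquad\text{provided that }\tilde\Delta(\tilde y)=\Delta(y).
\end{equation}
For $\sigma=0$, the bounds \eqref{X} and \eqref{dq} also give $|\tilde q(j)-q(j)|\le C\eps^2\min(1,\eps\alpha^{2j})$. Summing over $j$, and repeating the first estimate with $\partial_{e_-}G$ in place of $g$, we find
\begin{equation}\label{mis}
\sup|\tilde\Delta-\Delta|\le C\min(\eps^3Z,\eps^{5/2}),\qquad \sup|\tilde D-D|\le C\eps^3Z .
\end{equation}

\medskip\noindent
\textit{Step 3: coupling of close states.} Suppose that $\delta=\tilde\delta$ and $Z\le z$, where $z$ is small. Let $\mathcal G=\{y:|D(y)|>z^{1/4}\}$. For $y\in\mathcal G$ and $|\sigma|\le z^{1/2}$, the bounds \eqref{Dup} and \eqref{mis} give
\[
\big|\tilde D(y+\sigma e_-)/D(y)-1\big|\le2z^{1/4}.
\]
So there is a unique $\sigma(y)$ in this range with $\tilde\Delta(y+\sigma(y)e_-)=\Delta(y)$, and $|\sigma(y)|\le C\eps^3Z/|D(y)|$.

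The map $\Theta(y)=y+\sigma(y)e_-$ is injective on $\mathcal G$. Indeed, two points with the same image have the same value of $\Delta$, and they are joined by a stable segment of length at most $2z^{1/2}$, on which $D\ne0$. The map preserves stable lines, and its derivative along them is $D(y)/\tilde D(\Theta y)\ge(1+2z^{1/4})^{-1}$. By Fubini's theorem, $\Theta_*(m|_{\mathcal G})\le(1+2z^{1/4})m$. We can therefore couple uniform $y$ and $\tilde y$ so that, given $y\in\mathcal G$, we have $\tilde y=\Theta(y)$ with probability at least $1-2z^{1/4}$. In that case $\delta^+=\tilde\delta^+$, and \eqref{Zplus} and \eqref{Dup} give
\begin{equation}\label{contr}
Z^+\le C\eps^4Z/|D(y)|,\qquad\text{hence}\qquad \log Z^+\le\log Z+Y-3.6L-1 .
\end{equation}

Now start from good states with $\delta=\tilde\delta$ and $Z\le z^2$, and put $R=\log(1/z)$. At step $i$, use this coupling with $z_i=z\exp(-i)$ in place of $z$. Declare a \textit{failure} at step $i$ if $y_i\notin\mathcal G$, or $\tilde y_i\ne\Theta(y_i)$, or $Z_{i+1}>z_{i+1}$. After a failure, drive the copies independently. The first event means $Y_i\ge(R+i)/4$. In the absence of the other failures, \eqref{contr} shows that the third event implies the event in \eqref{sumY}. Thus
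\begin{equation}\label{fail}
\PP(\text{the first failure occurs at step }i)\le C'(R+i)^{-6}.
\end{equation}
We fix $z=z(\eps)$ so small that these bounds sum to at most $1/2$.

\medskip\noindent
\textit{Step 4: approach of good states.} We claim that any two good states can be brought to the starting position of Step 3 in $m_0$ steps with probability at least $c'$, where $m_0$ and $c'>0$ depend only on $\eps$.

Choose $y_0$ uniformly and fix $T>0$. By \eqref{Dup}, $\Delta(y_0+se_-)$ and $\tilde\Delta(y_0+se_-)$ are $1$-Lipschitz functions of $s\in[0,T]$. Suppose both ranges contain an interval $I$. Then the images of the uniform law on $[0,T]$ under both functions dominate $T^{-1}$ times the Lebesgue measure on $I$. Given $y_0$, we can therefore couple uniform $s,\tilde s\in[0,T]$ so that
\begin{equation}\label{overlap}
\Delta(y)=\tilde\Delta(\tilde y)\in I\quad\text{with probability at least }|I|/T,
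\end{equation}
where $y=y_0+se_-$ and $\tilde y=y_0+\tilde se_-$. For other $y_0$, take $s=\tilde s$ uniform. Both $y$ and $\tilde y$ are uniform on $\T^2$, and $|\sigma|=|\tilde s-s|\le T$.

For a good state, $\Delta$ has mean zero and a coefficient of modulus at least $c\eps^{2.01}$. Hence $\min\Delta\le0$ and $\max\Delta\ge\frac12\|\Delta\|_{L^1}\ge4\eps^{2.02}$. The functions $\Delta$ are equicontinuous, and stable lines are dense. So, for a large $T=T(\eps)$, both ranges contain $[\eps^{2.02},2\eps^{2.02}]$ for every $y_0$. One application of \eqref{overlap} thus produces good states with $\delta=\tilde\delta$ and $Z\le C/\eps$.

Next suppose that the states are good, $\delta=\tilde\delta$ and $Z\le\bar z$. Put
\[
M=C\min(\eps^3\bar z,\eps^{5/2})\ge\sup|\tilde\Delta-\Delta|,\qquad T=3M\eps^{-3.59}\le C\eps^{-1.09}.
\]
Choose $j$ with $\eps^{-1.1}\le\alpha^{2j}<\alpha^2\eps^{-1.1}$. This $j$ is allowed in \eqref{coef2}, and $T\alpha^{-2j}$ is small. So $F(y)=[\Delta(y+Te_-)-\Delta(y)]/T$ has a coefficient of modulus at least $c\eps\alpha^{-j}|\delta|\ge c\eps^{3.57}$. Apply Lemma~\ref{small} to $F$ and to $\Delta$, with $B=C\eps$, $p=1$ and $\kappa=10^{-4}$. By Markov's inequality, each of the bounds
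\[
|\Delta(y_0+Te_-)-\Delta(y_0)|\ge\eps^{3.59}T=3M,\qquad |\Delta(y_0)|\ge2\eps^{2.02}
\]
holds with probability at least $3/4$. When both hold, the ranges of $\Delta$ and $\tilde\Delta$ contain the interval between $\Delta(y_0)\pm M$ and $\Delta(y_0)\pm2M$, for one choice of the sign. All its points have modulus at least $\eps^{2.02}$. By \eqref{overlap}, with probability at least $\eps^{3.59}/6$ the new states are good and $\delta^+=\tilde\delta^+$. In that case \eqref{Zplus} gives
\[
Z^+\le C\eps(\bar z+T)\le C\eps^{0.41}\bar z\le\eps^{0.4}\bar z .
\]
Finitely many repetitions bring $Z$ below $z^2$, which proves the claim.

\medskip\noindent
\textit{Step 5: repeated attempts.} Let $n$ be large and $s=\lfloor\sqrt n\rfloor$. Divide the first $n/2$ steps into cycles of length $2s+m_0$; there are between $\sqrt n/10$ and $\sqrt n$ of them. In each cycle, first run the copies independently for $s$ steps. If both are then good, try Step 4. If that works, start Step 3. If Step 3 survives $s$ steps, call the cycle \textit{successful} and continue Step 3 without starting any new cycle. Otherwise finish the cycle independently.

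By \eqref{VY}, $\E(V+\tilde V)\le C'$ at all steps. So, outside an event of probability $C'\sqrt n\,(2/3)^s$, every cycle starts with $V+\tilde V\le(3/2)^s$. Given such a start, the mean of $V+\tilde V$ after $s$ steps is at most $0.9^s+L/200\le L/100$. Both states are then good with probability at least $1/2$, and the cycle is successful with probability at least $c'$. Hence the probability that no cycle is successful is at most $C'\exp(-c'\sqrt n)$.

By \eqref{fail}, the probability that a successful cycle is followed by a failure is at most $C'\sqrt n\,s^{-5}=O(n^{-2})$. In the remaining case, $\delta=\tilde\delta$ and $Z+|\sigma|\le C'\exp(-n/5)$ at all scales on which $\varphi$ depends. By \eqref{rep}, the two values of $\varphi(U)\varphi(U')$ are then exponentially close. \qed

\subsection{Proof of Lemma~\ref{small}}\label{s54}

Stronger results are known for lacunary and random series on the circle; see~\cite{N,NNS}. We need a version on $\T^2$, and derive it from Zygmund's argument~\cite[Chapter V]{Z} and the Tur\'an--Nazarov inequality~\cite{N}. The latter states that, if $Q(s)=\sum_{k=1}^Mc_k\chi(\lambda_ks)$ with real $\lambda_k$, and $E$ is a measurable subset of an interval $I$, then
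\begin{equation}\label{TN}
\sup_I|Q|\le\big(C|I|/|E|\big)^{M-1}\sup_E|Q|
\end{equation}
with an absolute constant $C$.

Normalize $B=1$ and write $\gamma=\exp(-R)$. The maps $l\mapsto l\cdot e_\pm$ are injective on $\Z^2$. For nonzero $l\in A^{2j}\Gamma$, the numbers $|l\cdot e_\pm|$ are comparable to $\alpha^{\pm2j}$. In particular, $|\widehat F(l)|\le C|l\cdot e_+|^{-1/2}$ for $l\ne0$.

\medskip\noindent
\textit{Small values are rare.} Fix $\beta\in(0,1/4)$, and let $l_*\ne0$ maximize $|\widehat F(l)|\,|l\cdot e_+|^\beta$. The maximum is at least $c\gamma$, so $|l_*\cdot e_+|\le C\exp(4R)$ and $|\widehat F(l_*)|\ge c\gamma\exp(-4\beta R)$. Choose $J\in\Z$ with $1\le\alpha^{-2J}|l_*\cdot e_+|<\alpha^2$. For each $y$, the function $f(s)=F(y+s\alpha^{-2J}e_+)/|\widehat F(l_*)|$ has the form
\begin{equation}\label{fam}
f(s)=f(0)+\sum_{\lambda\in\Omega}c_\lambda\big(\chi(\lambda s)-1\big),\qquad
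|c_\lambda|\le2|\lambda|^{-\beta},\qquad \max_{1\le|\lambda|<\alpha^2}|c_\lambda|\ge1,
\end{equation}
where $\Omega=\{\alpha^{2j}\,l\cdot e_+:\ j\in\Z,\ l\in\Gamma\setminus\{0\}\}$. We claim that the measure of $\{s\in[0,1]:|f(s)|\le t\}$ tends to zero as $t\to0$, uniformly over the family \eqref{fam}.

The functions $f-f(0)$ form a compact subset of $C[0,1]$. So if the claim fails, some $f$ of the form \eqref{fam} vanishes on a set $E\subset[0,1]$ of positive measure. The set $\Omega$ is a finite union of geometric progressions with a common ratio, so $|\lambda-\lambda'|\ge c\max(|\lambda|,|\lambda'|)$ for distinct elements. Hence a unit interval contains $\lambda-\lambda'$ for at most $C$ pairs $\lambda\ne\lambda'$ with $|\lambda|,|\lambda'|\ge1$. Bessel's inequality then gives $\sum|\widehat{1_W}(\lambda-\lambda')|^2\le C|W|$ for all measurable $W\subset[0,1]$, where the sum runs over these pairs.

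Choose $\lambda_0\ge1$ so that, for $W=E$, the part of this sum with $|\lambda|,|\lambda'|>\lambda_0$ is at most $(|E|/8)^2$. If $E'\subset E$ and $|E\setminus E'|$ is small enough, the same part for $W=E'$ is at most $(|E|/4)^2$. Expanding the square and using the Cauchy--Schwarz inequality, we get
\[
\int_{E'}\Big|\sum_{|\lambda|>\lambda_0}d_\lambda\chi(\lambda s)\Big|^2ds\ge\frac{|E|}2\sum_{|\lambda|>\lambda_0}|d_\lambda|^2
\]
for all summable $(d_\lambda)$. Fix an integer $d\ge1$. For small $t>0$, apply this to
\[
d_\lambda=c_\lambda(\chi(\lambda t)-1)^d,\qquad E'=\{s:\ s,s+t,\dots,s+dt\in E\}.
\]
The $d$th difference of $f$ with step $t$ vanishes on $E'$. Its part with $|\lambda|\le\lambda_0$ is $O((2\pi\lambda_0t)^d)$, with a constant independent of $d$ and $t$. Letting $t\to0$ gives $|c_\lambda||\lambda|^d=O(\lambda_0^d)$, and letting $d\to\infty$ gives $c_\lambda=0$ for $|\lambda|>\lambda_0$. Thus $f$ is entire, so it vanishes identically. All coefficients of the absolutely convergent series for $f'$ are then zero, which contradicts \eqref{fam}.

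Averaging the claim over $y$, we obtain a function $\varpi_\beta(t)\to0$, $t\to0$, independent of $F$, such that
\begin{equation}\label{soft}
m\big\{|F|\le c\,t\gamma\exp(-4\beta R)\big\}\le\varpi_\beta(t).
\end{equation}

\medskip\noindent
\textit{A tail bound.} Let $l$ be the frequency in the hypothesis. Then $l\in A^{2J}\Gamma$ for some $J\le C(1+R)$. Every other frequency of $s\mapsto F(y+se_-)$ is at distance at least $c\alpha^{-2J}$ from $l\cdot e_-$, and the moduli of the coefficients sum to at most $C$. Average this function against $\chi(-s\,l\cdot e_-)$ over $I=[0,\alpha^{2J_1}]$, where $J_1=\lceil C(1+R)\rceil$ with $C$ large. We find $\sup_I|F(y+se_-)|\ge\gamma/2$ for every $y$.

Take an integer $d\ge C$ with $d^2\ge R+2$. Keep the terms of $F$ with $j\le J_1+d$, and replace the others by their Taylor polynomials in $s$ of degree $d-1$. The error on $I$ is at most $C(C\alpha^{-2d})^d\le\exp(-d^2)\le\gamma/4$. A polynomial of degree below $d$ is a uniform limit on $I$ of sums of $d$ exponentials. So \eqref{TN} applies to the approximation, with $M\le C(1+R+d)$. Use it for $E=\{s\in I:|F(y+se_-)|\le\exp(-d^2)\}$ and average over $y$:
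\[
m\big\{|F|\le\exp(-d^2)\big\}\le C\exp\Big(-\frac{c\,d^2}{1+R+d}\Big).
\]
Taking $d^2$ of order $t(1+R)$ shows that $\log_+(1/|F|)$ exceeds $t(1+R)$ on a set of measure at most $C\exp(-c\sqrt t)$. Hence $\|\log_+(1/|F|)\|_{L^{2p}}\le C(p)(1+R)$.

Combining this with \eqref{soft} by H\"older's inequality, we get for $t<1$
\[
\big\|\log_+(\gamma/|F|)\big\|_{L^p}\le4\beta R+\log(1/t)+C+C(p)(1+R)\,\varpi_\beta(t)^{1/(2p)} .
\]
Choosing first $\beta$ and then $t$ small proves the lemma. \qed

\section{Noise amplitude and coupling strength}\label{s6}

Theorem~\ref{main} allows noise of amplitude $\exp(-\theta^N)$ for every $\theta<2$. The value $2$ cannot be raised.

\begin{proposition}\label{p2}
Let $\eta_N(k)=A^k\xi$ with $|\xi|\le\exp(-\theta^N)$ and $\theta>2$. Then, for every $a$, every limit point of $\mu_a^{(N)}$ is a Dirac measure.
\end{proposition}

\begin{proof}
Two replicas with cutoff $N$ start with $\rho\le2\exp(-\theta^N)$. The estimate \eqref{rho} holds for every $y$. It gives $\rho\le C'\exp(-2^{n-N}\theta^N)$ at scale $n$, which tends to zero. So two independent samples of any limit point coincide.
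\end{proof}

The smallness of $\eps$ is essential for our coupling argument, but not for the survival of randomness. The following result includes the cosine model at the value $\eps=0.1$ simulated in~\cite{MR}.

\begin{theorem}\label{any}
Let $g$ satisfy \eqref{H} with $K=1$, and let $\eps>0$ be arbitrary. Let $u,u'$ be $N$-regularized solutions with independent copies of an admissible noise and a common initial condition distributed according to $\mathbf m$. Then, at every node with $t>2\tau_n$,
\[
\lim_{s\to0}\ \limsup_{N\to\infty}\ \PP\big(|u_n(t)-u_n'(t)|_\T\le s\big)=0 .
\]
\end{theorem}

\begin{proof}
The chain \eqref{step}, formula \eqref{coef} and Lemma~\ref{small} do not require small $\eps$. We measure the separation by $W=\sum_j\alpha^{-j}|w(2j)|_\T$. Then $|w^+(k)|\le C'\alpha^kW$.

Suppose $W>0$, and let $k$ be the smallest even integer with $\sum_{j\ge k}\alpha^{-j}\le W/2$. Then $\alpha^kW$ is comparable to $1$, and $\alpha^{-j}|w(2j)|_\T\ge W/(2k)$ for some $j<k$. The function $F(y)=\alpha^{-k}e_+\cdot w^+(k)$ is the sum of the first $k$ terms of $\Delta$. Since $K=1$, formula \eqref{coef} gives it a coefficient of modulus at least $c'W/k$.

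As $|w^+(k)|\le C'$, the lattice point nearest to $w^+(k)$ lies in a fixed finite set. Apply Lemma~\ref{small} to $F-\alpha^{-k}e_+\cdot v$ for each $v$ in this set. We obtain
\[
|w^+(k)|_\T\ge c'k^{-1}\exp(-Y_2),\qquad \E Y_2\le\kappa\log_+(1/W)+C'(\kappa),
\]
with $\kappa>0$ arbitrary. Now $W^+\ge\alpha^{-k/2}|w^+(k)|_\T$ and $k\le C(1+\log_+(1/W))$, so
\[
\E\log_+(1/W^+)\le\big(\tfrac12+2\kappa\big)\log_+(1/W)+C'(\kappa).
\]
By \eqref{adm}, the mean of $\log_+(1/W)$ is at most $C'\theta^N$ at scale $N$. It is therefore bounded at all scales $n\le c'N$.

If $W\ge\exp(-s)$ with $s\ge1$, then $|w(2j)|_\T\ge c\exp(-s)$ for some $j\le Cs$. This is a closed condition, so every limit point $\pi$ of the laws of $(u,u')$ satisfies \eqref{jn}. The argument following \eqref{jn} gives $\pi(u_n(t)=u'_n(t))=0$ for $t>2\tau_n$. The assertion follows by compactness and the portmanteau theorem.
\end{proof}

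\section{Discussion}\label{s7}

We have shown that a universal, Markov, spontaneously stochastic limit does not require a linear model, a uniform limiting law, or a coupling that amplifies differences. Chaos within each scale and the halving of turn-over times are enough to make an arbitrarily weak coupling carry randomness from infinitely small scales. The relation $\delta\mapsto\eps\sqrt\delta$ behind this effect also fixes the noise threshold $\exp(-2^N)$ on the doubly logarithmic scale.

Two restrictions should be kept in mind. First, the linear theorem of~\cite{MR} holds for every initial condition, while ours holds for almost every one. The averaging over $a$ supplies the uniform points that drive the chain, and we do not know what happens on the exceptional set. Second, $\eps_0$ is not explicit, because \eqref{soft} comes from a compactness argument. At the simulated value $\eps=0.1$ we have therefore proved that randomness survives, but not that the limit exists or is universal.

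The coupling closes because the factor $\eps^4$ in \eqref{contr} is smaller than the typical size $\eps^{7/2}$ of the stable derivative $D$. It would be interesting to know whether universality can fail at stronger coupling, and whether the method extends to models in which large scales also act on small ones.

\end{document}
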